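\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lo}{{\rm low}}
\newcommand{\hi}{{\rm high}}
\begin{document}
\title{Ghost fields, effective viscosity and the hydrodynamic manifold in a lattice Boltzmann shell model of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lattice Boltzmann shell model of Benzi, Biferale, Sbragaglia, Succi and Toschi is analyzed without closure approximations, for any ghost relaxation time $\tau_g$ at least as long as the hydrodynamic one, $\tau_\nu$. At small Mach number $M$, solutions are shown to be global and to converge to those of a shell model, even when the ghosts are much larger than the velocity. The mean energy budget is governed by an explicit scale-dependent viscosity, with a relative error of order $M^2$, uniformly in $\tau_g$ and in the Reynolds number $Re$. An exact nonlinear hydrodynamic manifold, of dimension at most $\log_2 Re+O(1)$, is constructed when $M^2\tau_g/\tau_\nu$ is small. Up to a constant, this condition is necessary for the rate of attraction obtained.
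\end{abstract}

\section{Introduction}

Kinetic equations are widely used to simulate and model turbulence \cite{SCI,MM}. Besides the hydrodynamic variables, a lattice Boltzmann equation (LBE) evolves higher moments, the ghost fields, whose relaxation times can be chosen freely. It is natural to ask how much of a computed turbulent flow depends on this choice.

Benzi, Biferale, Sbragaglia, Succi and Toschi \cite{BBSST} studied the question with an LBE for a shell model. They found a viscosity $3\tau_\nu$ when ghosts and stress relax together, and $\tau_\nu$ at small scales when the ghosts are slow. They also concluded that the hydrodynamic manifold withstands large ghost fluctuations. Their argument combines a formal expansion, a steady-state approximation for the ghosts, and simulations. It gives no error bound, and the manifold is not constructed.

Such bounds cannot be taken for granted. Ghost relaxation can destroy the incompressible limit \cite{DELLAR} or produce large hyperviscous errors \cite{WS}. Rigorous limits of the LBE, such as \cite{JY}, follow a smooth flow over a finite time and give no information on long-time turbulent averages. Hyperbolic relaxations of fluid and parabolic equations are better understood, up to attractors and inertial manifolds \cite{BNP,IRZ,CKZ}, but they contain no ghosts. Exact hydrodynamic manifolds are known mostly for linear kinetic equations \cite{GK}; a nonlinear one was recently obtained near equilibrium for a BGK model \cite{KOG}. For the viscous shell model itself, regularity and inertial manifolds were established in \cite{CLT}. We know of no rigorous result on the model of \cite{BBSST}.

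In this paper we treat that model in its nonlinear regime, with constants independent of the Reynolds number and of $\tau_g\ge\tau_\nu$. The central result is that the mean energy budget is that of a shell model with viscosity
\be\label{nustar}
\nu_*(k)=\tau_\nu\,\frac{3+4\tau_g^2k^2}{1+(4\tau_g^2-3\tau_\nu\tau_g)k^2},
\ee
up to a relative error of the order of the squared Mach number. The two values found in \cite{BBSST} are limits of this law.

We first recall the model and estimate the response of a single shell. Next we prove global stability and the hydrodynamic limit (Theorems 1 and 2), and then the viscosity law (Theorem 3). Last, we construct the hydrodynamic manifold and determine what remains of it when the ghosts are slow (Theorems 4 and 5).

\section{Shell models}

Let $k_n=2^nk_0$, $n\ge0$. The sabra model \cite{sabra} is $\partial_tU_n=ik_nQ_n-\nu k_n^2U_n+F_n$, with
\[
Q_n=U_{n+1}^*U_{n+2}+\frac b2U_{n-1}^*U_{n+1}+\frac{1+b}4U_{n-1}U_{n-2},\qquad U_{-1}=U_{-2}=0 .
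\]
This is the standard energy-conserving form; some indices are interchanged in the formula printed in \cite{BBSST}. The real parameter $b$ is fixed. The force is constant and acts on the first two shells.

We set $q=iQ$ and write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $\ell^2$ and supremum norms over shells. The contributions of each triad to the energy cancel. Thus, if $\|kU\|<\infty$,
\be\label{cons}
\Re\sum_nk_nU_n^*q_n=0,\qquad |q_n|\le C\sum_{|j|\le2}|U_{n+j}|^2 .
\ee
Moreover, if $\|U\|_\infty,\|\tilde U\|_\infty\le M$,
\be\label{lip}
\|q(U)-q(\tilde U)\|\le CM\|U-\tilde U\|,\qquad \|kq(U)\|\le CM\|kU\| .
\ee
Throughout, $c$ and $C$ are positive constants which depend {\it only} on $b$ and may change from line to line. Any other dependence is shown by a subscript.

\section{LBE shell model}

In \cite{BBSST} the velocity is coupled to a stress $S_n$ and two ghosts $A_n,B_n$. We put $s=iS$, $p=iB$, $\tau=\tau_\nu$, $g=1/\tau_g$, and always assume $0<\tau g\le1$. With the force in the velocity equation and the shell index omitted, the model reads
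\be\label{model}
\begin{aligned}
\partial_tU&=ks+F, &\qquad \partial_ts&=-k(U+6A)-(s-q)/\tau,\\
\partial_tA&=2kp-g(A-U/3), & \partial_tp&=-2kA-g(p-q/4).
\end{aligned}
\ee
We write $x=(U,s,A,p)$, $z=(A,p)$, and call $L$ the linear part of (\ref{model}). The sound speed is one. A bound $M$ on $\|U\|_\infty$ is therefore a Mach number, $Re=M/(\tau k_0)$ is the Reynolds number, and $\kappa=\tau k$ is the Knudsen number of a shell.

The terms containing $k$ rotate the pairs $(U-2A,s-4p)$ and $(A,p)$, and the other linear terms are bounded. By (\ref{lip}), the system has a unique local solution in $\ell^2$. It preserves the condition $\|kx\|<\infty$ and continues as long as $\|U\|_\infty$ is bounded.

The natural quadratic entropy, $3|U-2A|^2+3|s-4p|^2+6|z|^2$, does not control slow ghosts. For $q=0$, the $(s,p)$ part of its derivative is twice $-3|s|^2/\tau+12(g+1/\tau)\Re\,s^*p-54g|p|^2$, which is indefinite as soon as $\tau_g>2\tau$.

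We use instead the two identities
\begin{align*}
\partial_t(U+\kappa s)&=kq+F-\tau k^2(U+6A),\\
\partial_t(gA+2kp)&=-(g^2+4k^2)A+g^2U/3+gkq/2 .
\end{align*}
The first combination is familiar from hyperbolic relaxation \cite{BNP}. Eliminating $A$ from the right-hand sides, we obtain the {\it exact} equation
\be\label{master}
\partial_tV=\gamma kq-\nu k^2U+F,\qquad V=U+\kappa s-6\tau k^2\,\frac{gA+2kp}{g^2+4k^2},
\ee
where, from now on,
\be\label{nugamma}
\nu=\tau\Big(1+\frac{2g^2}{g^2+4k^2}\Big),\qquad \gamma=1-\frac{3\tau gk^2}{g^2+4k^2}.
\ee
The steady-state approximation of \cite{BBSST} leads to the same two coefficients; by (\ref{master}), what it discards is a time derivative. The viscosity (\ref{nustar}) is $\nu_*=\nu/\gamma$. One checks that $\tau\le\nu\le3\tau$, $\tau\le\nu_*\le4\tau$, and
\be\label{small}
0\le1-\gamma\le\tfrac34\min(1,\kappa),\qquad |V-U|\le\kappa(|s|+3|z|).
\ee

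\section{Response of a single shell}

In this section $k$ is fixed and $q(t)$ is regarded as a given input. Let $a_\pm=g\pm2ik$ and
\[
Y(\lambda)=\frac g2\Big(\frac1{\lambda+a_-}+\frac1{\lambda+a_+}\Big),\qquad
W(\lambda)=\frac g{2i}\Big(\frac1{\lambda+a_-}-\frac1{\lambda+a_+}\Big).
\]
The Laplace transform of the ghost equations gives $\hat A=Y(\hat U/3+A(0)/g)+W(\hat q/4+p(0)/g)$. Consequently
\be\label{laplace}
Z\hat U=k\Gamma\hat q+(1+\tau\lambda)\Big(U(0)+\frac F\lambda\Big)+\kappa s(0)-\frac{6\tau k^2}g\big(YA(0)+Wp(0)\big),
\ee
with
\[
Z=\lambda+\tau\lambda^2+\tau k^2(1+2Y),\qquad \Gamma=1-\tfrac32\kappa W .
\]
The response function is $H=k\Gamma/Z$. We have $Z(0)=\nu k^2$, $\Gamma(0)=\gamma$ and $\det(\lambda-L)=(\lambda+a_+)(\lambda+a_-)Z/\tau$.

For real $\omega$ define $\rho=\frac g2\sum_\pm|i\omega+a_\pm|^{-1}$. At $\lambda=i\omega$ one has $|Y|,|W|\le\rho\le1$ and $\Re Y\ge0$. With $r=g^2+\omega^2-4k^2$,
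\[
\Re Z=\tau(k^2-\omega^2+2k^2\Re Y),\qquad
\Im Z=\omega\Big(1-\frac{2\tau gk^2r}{r^2+16g^2k^2}\Big).
\]
There are two frequency ranges.
\begin{itemize}
\item For $|\omega|\ge7k/4$ we have $-\Re Z\ge\tau k^2/16$. Hence $\tau k^2\rho\le16|Z|$ and $|\omega|\le|Z|+2\tau k^2\rho\le C|Z|$.
\item For $|\omega|\le7k/4$ we have $r\le g^2$, so $|\Im Z|\ge(1-\tau g/8)|\omega|\ge7|\omega|/8$. If $|\omega|\ge k/2$, then $\rho\le4g/k$ gives $\tau k^2\rho\le8|\omega|$. If $|\omega|\le k/2$, then $\Re Z\ge3\tau k^2/4$.
\end{itemize}
Since also $\tau|k^2-\omega^2|\le|Z|+2\tau k^2\rho$, we find in all cases
\be\label{key}
|\omega|+\tau k^2\rho+\tau|k^2-\omega^2|\le C|Z(i\omega)|,\qquad |Z(i\omega)|\ge c\min(\tau k^2,k).
\ee
The second bound follows from the first.

In particular, $L$ has no imaginary eigenvalue for any $k>0$. As $k\to0$, three eigenvalues tend to $-g,-g,-1/\tau$ and the fourth is $-3\tau k^2+O(k^4)$. By continuity, all eigenvalues have negative real part for every $k>0$.

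Now let $\lambda$ have imaginary part $\omega$ and real part in $[-g/2,0]$. Then $|\lambda+a_\pm|\ge|i\omega+a_\pm|/2$, so that $|Y|,|W|\le2\rho$ and $|Y'|\le4\rho/g$. By (\ref{key}), $|Z'(\lambda)|\le2+C|Z(i\omega)|/g$. There is thus an absolute constant $c_1\le1/2$ such that $|Z(\lambda)|\ge|Z(i\omega)|/2$ when $|\Re\lambda|\le c_1\min(g,\tau k^2)$. Using the maximum principle for $\Re\lambda>0$, we conclude that
\be\label{strip}
Z\ne0,\quad |H|\le C\Big(1+\frac1\kappa\Big),\quad \Big|\frac{\tau k^2Y}Z\Big|\le C
\qquad\text{for }\Re\lambda\ge-c_1\min(g,\tau k^2).
\ee

We shall also need three comparisons with a viscous shell, valid for every $k$:
\begin{align}
\big|k\Re H-\nu_*k^2|H|^2\big|&\le C\tau k^2 &&(\Re\lambda=0),\label{c1}\\
\Big|H-\frac k{\lambda+\nu k^2}\Big|+\Big|\frac\lambda Z\Big|&\le C &&(\Re\lambda\ge0),\label{c2}\\
\Big|\frac{\lambda(1+\tau\lambda)}Z-\frac\lambda{\lambda+\nu k^2}\Big|&\le C\kappa &&(\Re\lambda\ge0).\label{c3}
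\end{align}
By the maximum principle it suffices to take $\lambda=i\omega$, where the bound on $\lambda/Z$ is part of (\ref{key}). For the others we treat large and small scales in turn.

\subsection{Large scales}

Let $\kappa\le1$. For $\Re\lambda\ge-g/2$, the inequality $|a_\pm|\ge2k$ gives $|Y-Y(0)|,|W-W(0)|\le|\lambda|/k$. Therefore
\be\label{factor}
|Z-(1+\tau\lambda)(\lambda+\nu k^2)|=|2\tau k^2(Y-Y(0))-\tau\nu k^2\lambda|\le5\kappa|\lambda| .
\ee
On the imaginary axis $|Z|\ge c(|\omega|+\tau k^2)$ and $|\lambda+\nu k^2|\ge|\lambda|$, so (\ref{c3}) follows. The first term of (\ref{c2}) is at most $(k|\Gamma-1|+\kappa|\omega|+5\tau k^2)/|Z|\le C$.

For (\ref{c1}) we expand one order further, using
\[
\frac1{\lambda+a}=\frac1a-\frac\lambda{a^2}+\frac{\lambda^2}{a^2(\lambda+a)} .
\]
This gives $|Y(i\omega)-Y(0)-i\omega Y'(0)|\le\omega^2/(4k^2)$, with $Y'(0)$ real and $|Y'(0)|\le1/(4k)$. The same holds for $W$. Since $Z(0)=\nu_*k^2\Gamma(0)$,
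\[
|Z-\nu_*k^2\Gamma-i\beta\omega|\le C\tau\omega^2
\]
for a {\it real} $\beta$ with $|\beta|\le C$. Also $|\Gamma|\le C$ and $|\Im\Gamma|\le\frac32\tau|\omega|$. Hence
\[
\big|k\Re H-\nu_*k^2|H|^2\big|=\frac{k^2}{|Z|^2}\big|\Re\,\Gamma^*(Z-\nu_*k^2\Gamma)\big|\le\frac{C\tau k^2\omega^2}{|Z|^2}\le C\tau k^2 .
\]

\subsection{Small scales}

For $\kappa\ge1$ we have $|H|\le C$ and $k\le\tau k^2$, which give (\ref{c1}) and (\ref{c2}). The bound (\ref{c3}) follows from $|\lambda(1+\tau\lambda)|\le|\omega|+\tau|k^2-\omega^2|+\tau k^2\le C\kappa|Z|$.

We next derive a bound which is pointwise in time. Fix $\delta\in(0,1]$ and take an unforced shell with $\kappa\ge\delta$. Denote the exponential average at rate $a$ by
\[
G_af(t)=a\int_0^te^{-a(t-t')}f(t')\,dt' .
\]
The fields $X=U-2A$ and $P=s-4p$ obey
\be\label{osc}
\partial_tX=kP-dX+f_1,\qquad \partial_tP=-kX-P/\tau+f_2,
\ee
with $d=2g/3$, $f_1=2gA/3$ and $f_2=(1/\tau-g)(q-4p)$. We use only that $0\le d\le1/\tau$ and $|f_j|\le C(|z|+|q|)/\tau$.

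The form $\Phi=|X|^2+|P|^2+\frac{\delta^2}{4\kappa}\Re X^*P$ is equivalent to $|X|^2+|P|^2$. When $f_j=0$ it satisfies
\[
\tau\partial_t\Phi\le-2|P|^2+\tfrac{\delta^2}4(|P|^2-|X|^2)+\tfrac\delta2|X||P|\le-\tfrac{\delta^2}8|X|^2-|P|^2 .
\]
Restoring the sources, we get for some $\alpha=\alpha(\delta)>0$
\be\label{XP}
|X|^2+|P|^2\le C_\delta\big[e^{-\alpha t/\tau}|x(0)|^2+G_{\alpha/\tau}(|z|^2+|q|^2)\big].
\ee

Set $\sigma_\delta=g\min(c_1\delta^2,\alpha/8)$. Let $x^0$ have the same initial value as $x$ and solve (\ref{model}) with $q=0$ and the term $gU/3$ deleted. Its ghosts decay exactly as $e^{-gt}$, and it satisfies (\ref{osc}) with $d=0$ and $f_1=2gA^0$. So (\ref{XP}) gives $|U^0|\le C_\delta e^{-2\sigma_\delta t}|x(0)|$.

The transform of $U-U^0$ is $H\hat q-2\tau k^2(Y/Z)\hat U^0$. Apply Plancherel's theorem on $\Re\lambda=-\sigma_\delta$, with the inputs cut off after time $t$, as causality allows. By (\ref{strip}),
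\[
G_{2\sigma_\delta}|U|^2\le C_\delta\big[e^{-2\sigma_\delta t}|x(0)|^2+G_{2\sigma_\delta}|q|^2\big].
\]
The same bound holds for $|z|^2$, because $|z|\le e^{-gt}|z(0)|+G_g(|U|+|q|)$ and $G_g\le C_\delta G_{2\sigma_\delta}$ as kernels. Inserting it in (\ref{XP}) and using $G_{\alpha/\tau}G_{2\sigma_\delta}\le2G_{2\sigma_\delta}$, we arrive at
\be\label{high}
|x(t)|^2\le C_\delta\big[e^{-2\sigma_\delta t}|x(0)|^2+(G_{2\sigma_\delta}+G_{\alpha/\tau})|q|^2(t)\big],\qquad\kappa\ge\delta .
\ee

\section{Hydrodynamic limit}

We return to the nonlinear model and measure the data by
\be\label{Lambda}
\Lambda=\|U(0)\|+\frac{\|F\|}{\tau k_0^2}+\tau k_0\Big(1+\big\|(k/k_0)^2x(0)\big\|\Big).
\ee
The stress and the ghosts enter only multiplied by the Knudsen number $\tau k_0$.

\subsection{Global stability}

Consider a solution with $\|U\|_\infty\le M\le1$ on $[0,T]$. Call a shell low if $\kappa<\delta$ and high otherwise, with $\delta$ to be chosen. Assume $\Lambda<\delta/2$, so that the forced shells are low. With $\mu=\tau k_0^2/2$, define
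\[
[f]^2=\sup_{t\le T}\int_0^te^{-\mu(t-t')}\tau\|kf(t')\|^2dt',\qquad |f|_T=\sup_{t\le T}\|f(t)\| .
\]
Both are finite for $f=U$. Convolutions commute and $G_a$ has mass one. Therefore $|f_n|^2\le G_a|\tilde f_n|^2$ for all $n$ implies $[f]\le[\tilde f]$ and $|f|_T\le|\tilde f|_T$, whatever the rate $a$. This is what makes the argument uniform in $\tau_g$.

On high shells $k/k_0\le\delta^{-1}\tau k_0(k/k_0)^2$, so (\ref{high}) and (\ref{lip}) give
\be\label{hi2}
[U_\hi]\le C_\delta(\Lambda+M[U]),\qquad |U_\hi|_T\le C_\delta(\Lambda+M|U|_T).
\ee

On low shells we solve the equations for $y=(s,z)$ with $U$ and $q$ as sources. Write $y=y^0+y^1$, where $y^0$ is due to the initial data and $y^1$ to the sources. Then
\[
|y^0_n|\le C|x_n(0)|,\quad |z^1|\le G_g(|U|+|q|),\quad |s^1|\le G_{1/\tau}(|U|+6|z^1|+|q|).
\]
By Jensen's inequality, $[y^1]\le C[U]$ and $|y^1|_T\le C|U|_T$.

Let $E=\sum_\lo|V_n|^2$. We differentiate it with (\ref{master}), using (\ref{small}) and the identity $2\Re V^*U=|V|^2+|U|^2-|V-U|^2$. By (\ref{cons}), the sum of $k\Re U^*q$ over low shells is minus the sum over high shells, where $k\le\tau k^2/\delta$. The result is
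\begin{align*}
\partial_tE+\mu E+\tau\|kU_\lo\|^2\le{}&\frac{2\|F\|^2}{\tau k_0^2}+\frac{2\tau}\delta\sum_\hi k^2|U||q|\\
&+C\tau\sum_\lo k^2\big(\kappa^2|y|^2+(|U|+|y|)|q|\big).
\end{align*}
The two terms containing $y^0$ satisfy
\[
\tau\sum_\lo k^2\kappa^2|y^0|^2\le C\mu\Lambda^2,\qquad
\tau\sum_\lo k^2|y^0||q|\le C\|x(0)\|_\infty\,\tau\|kU\|^2 .
\]
The second holds because $q$ is quadratic, see (\ref{cons}). Since $E(0)\le C\Lambda^2$, integration in time and the Cauchy--Schwarz inequality yield
\be\label{lo2}
\sup_{t\le T}E+[U_\lo]^2\le C\Lambda^2+C\big(\delta^2+\|x(0)\|_\infty+M/\delta\big)[U]^2 .
\ee
Finally, (\ref{small}) gives
\be\label{lo3}
|U_\lo|_T\le\sup_{t\le T}E^{1/2}+C\Lambda+C\delta|U|_T .
\ee

We now fix $\delta$ small, and afterwards take $M$ and $\|x(0)\|_\infty$ small. Then (\ref{hi2}) and (\ref{lo2}) give $[U]^2+\sup E\le C\Lambda^2$, and (\ref{hi2}) and (\ref{lo3}) give $|U|_T\le C\Lambda$. If $C\Lambda\le M/2$, continuity shows that $\|U\|_\infty$ never reaches $M$. We have proved:

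\begin{theorem}
There are $c,C>0$ such that, for all $k_0>0$ and $\tau_g\ge\tau>0$, data with $\Lambda+\|x(0)\|_\infty\le c$ give a global solution of (\ref{model}), and $\|U(t)\|\le C\Lambda$ for all $t\ge0$.
\end{theorem}

For $F=0$ one may let $\tau\to0$ with fixed data, so any Reynolds number is reached at fixed Mach number. The ghosts may start at a fixed fraction of the sound speed while the Mach number tends to zero.

\subsection{Convergence}

Under the hypotheses of Theorem 1, let $u$ solve
\be\label{limit}
\partial_tu_n=ik_nQ_n(u)-\nu(k_n)k_n^2u_n+F_n,\qquad u(0)=U(0),
\ee
with $\nu(k)$ from (\ref{nugamma}). Since $\tau\le\nu\le3\tau$, this equation is globally well posed by the proof given in \cite{CLT} for constant viscosity. Its energy inequality gives $\|u\|\le\Lambda$.

Put $\sigma=K\Lambda^2/\tau$, $\|f\|_\sigma^2=2\sigma\int_0^\infty e^{-2\sigma t}\|f\|^2dt$ and $H_0=k/(\lambda+\nu k^2)$. By (\ref{laplace}),
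\[
\hat U-\hat u=H_0\big(\widehat{q(U)}-\widehat{q(u)}\big)+(H-H_0)\widehat{q(U)}+\hat I,
\]
where $I$ collects the initial data and the force. On $\Re\lambda=\sigma$ we have $|H_0|\le(4\tau\sigma)^{-1/2}$. By (\ref{lip}), the first term has norm at most $\frac12\|U-u\|_\sigma$ if the constant $K$ is large. By (\ref{c2}), the second has norm at most $C\Lambda^2$.

In $\hat I$ we rewrite the ghost terms using
\[
\frac{\tau k^2}{Z(\lambda+a_\pm)}=\frac{\tau k^2}{a_\pm}\,\frac\lambda Z\Big(\frac1\lambda-\frac1{\lambda+a_\pm}\Big),\qquad\Big|\frac{\tau k^2}{a_\pm}\Big|\le\frac\kappa2 .
\]
By (\ref{c2}) and (\ref{c3}), each term of $\hat I$ is then a multiplier bounded by $C\kappa$, applied to the transform either of $tF$ or of a function bounded by $2|x(0)|$. Thus $\|I\|_\sigma\le C\tau(\|kx(0)\|+\|kF\|/\sigma)$. The last term is at most $C(\tau k_0)^3/\Lambda\le C\Lambda^2$. This proves:

\begin{theorem}
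Under the hypotheses of Theorem 1, uniformly in $\tau_g\ge\tau$,
\[
\|U-u\|_\sigma\le C\big(\Lambda^2+\tau\|kx(0)\|\big).
\]
\end{theorem}

In the hydrodynamic scaling, $\tau$ and $U(0)$ are proportional to a small number $\eta$, $F$ to $\eta^2$, and time to $1/\eta$. Let the initial stress and ghosts have size $\zeta\le c$ in the weighted norm of (\ref{Lambda}). Over any fixed number of turnover times, the root-mean-square error relative to $\eta$ is then $O(\eta+\zeta)$. The limit therefore holds whenever $\zeta\to0$, even if $\zeta/\eta\to\infty$.

\section{Effective viscosity}

The bound of Theorem 2 deteriorates exponentially in time, as expected for chaotic trajectories. Time averages can be controlled without this loss. Take any global solution in $\ell^2$ with $\|U\|_\infty\le M$; the hypotheses of Theorem 1 are no longer needed. Let $\la\cdot\ra$ be the limit of averages over $[0,T_j]$, along any sequence $T_j\to\infty$ for which all polynomials in the $U_n,U_n^*$ have a limit. Such sequences exist by a diagonal argument.

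Fix a shell. Up to an exponentially decaying term, $U=U_F+w$ on $[0,T]$. Here $U_F=F/(\nu k^2)$, $\hat w=H\hat q_T$, and $q_T$ is $q$ cut off after time $T$. Since $F/\gamma=\nu_*k^2U_F$, the quantity $\Re U^*(kq+F/\gamma)-\nu_*k^2|U|^2$ equals, up to a decaying term,
\[
\big(k\Re w^*q_T-\nu_*k^2|w|^2\big)+\Re U_F^*\big(kq_T-\nu_*k^2w\big).
\]
Integrate this over $(0,\infty)$. The second part gives zero, because $\nu_*k^2H(0)=k$. By Plancherel's theorem and (\ref{c1}), the first gives at most $C\tau k^2\int|q_T|^2$ in modulus. The contribution of $t>T$ stays bounded as $T\to\infty$, because $q$ is bounded and the shell is exponentially stable. Dividing by $T$, we obtain
\be\label{budget}
\Big|\Re\big\la U_n^*(ik_nQ_n+F_n/\gamma_n)\big\ra-\nu_*(k_n)k_n^2\la|U_n|^2\ra\Big|\le C\tau k_n^2\la|Q_n|^2\ra .
\ee
On unforced shells the same argument with (\ref{strip}) gives
\be\label{gain}
\frac{\kappa_n^2}{1+\kappa_n^2}\la|U_n|^2\ra\le C\la|Q_n|^2\ra .
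\ee
On every shell, $\la|Q_n|^2\ra\le CM^2\sum_{|j|\le2}\la|U_{n+j}|^2\ra$.

Hence $e_n=\sup_{m\ge n}\la|U_m|^2\ra$ satisfies $e_n\le CM^2e_{n-2}$ for large $n$. If $CM^2\le1/32$, the enstrophy $\Omega=\sum k_n^2\la|U_n|^2\ra$ is finite. The partial sum $\sum_{n\le m}k_n\Re\la U_n^*q_n\ra$ involves only the triads across shell $m$. It is bounded by $CMk_me_{m-1}$, which tends to zero. We may thus sum (\ref{budget}), with the following outcome.

\begin{theorem}
Let $\tau_g\ge\tau$. Every global solution with $\|U\|_\infty\le M$ satisfies (\ref{budget}) in each shell. If $M\le c$, then at any Reynolds number
\be\label{law}
\Big|\epsilon-\sum_n\nu_*(k_n)k_n^2\la|U_n|^2\ra\Big|\le CM^2\tau\Omega,\qquad
\epsilon=\sum_{n\le1}\frac{\Re\la F_n^*U_n\ra}{\gamma_n}.
\ee
\end{theorem}

Here $\epsilon$ is the injected power, with the force corrected by the known factors $1/\gamma_n=1+O(\tau k_0)$. Since $\nu_*\ge\tau$, the relative error is $O(M^2)$.

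The law locates the two scenarios of \cite{BBSST}. Assume $Re\ge1$ and $\Omega>0$. Define the measured viscosity $\nu_{\rm eff}=\epsilon/\Omega$ and the Taylor scale $\ell$ by $\ell^2=\sum\la|U_n|^2\ra/\Omega$.
\begin{itemize}
\item Enhanced viscosity. From (\ref{nustar}), $|\nu_*/\tau-3|\le8(\tau_g/\tau)^2\kappa^2/(1+\kappa^2)$. Using (\ref{gain}), and $\kappa\le2M$ on the forced shells,
\[
|\nu_{\rm eff}/\tau-3|\le C(M\tau_g/\tau)^2 .
\]
The value $3\tau$ thus holds in the whole range $\tau\le\tau_g\ll\tau/M$. For $\tau_g=9\tau/8$, moreover, $\nu_*$ equals $3\tau$ at every wavenumber.
\item Bare viscosity. From (\ref{nustar}), $0\le\nu_*/\tau-1\le2/(\tau_gk)^2+3\tau/\tau_g$. Hence
\[
|\nu_{\rm eff}/\tau-1|\le2(\ell/\tau_g)^2+3\tau/\tau_g+CM^2 .
\]
The value $\tau$ holds once the ghost mean free path $\tau_g$ is much larger than both $\tau$ and the Taylor scale.
\end{itemize}

\section{Hydrodynamic manifold}

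Fix $M\ge\tau k_0$. As usual for inertial manifolds, we replace $q(U)$ by $q^M(U)$, obtained by first projecting each $U_n$ on the disc of radius $M$. The modified model coincides with (\ref{model}) where $\|U\|_\infty\le M$, and $q^M$ has global Lipschitz constant $CM$. We use the Perron method in weighted $L^2$ spaces, following \cite{MIK,CKZ}; see \cite{ANI} for its formulation in terms of response functions.

\subsection{Fast ghosts}

Assume $M^2\tau_g\le c\tau$. The viscous rates $d_n=\nu(k_n)k_n^2$ satisfy, with $v=4k_n^2/g^2$,
\[
\frac{d_{n+1}}{d_n}=4\,\frac{3+7v+4v^2}{3+13v+4v^2}\in\Big[\frac94,4\Big].
\]
Let $K\ge3$ be a large constant, let $N\ge1$ be the first integer with $d_{N-1}\ge KM^2/\tau$, and set $\sigma=3d_{N-1}/2$. Since $d_0\le3M^2/\tau$,
\[
KM^2\le\tau\sigma\le6KM^2,\qquad 4^{N-1}\le4K\,Re^2,\qquad |d_n-\sigma|\ge\sigma/3\ \text{ for all }n .
\]
Given $K$, we choose $c$ so small that $\sigma\le c_1g$, $\tau\sigma\le c_1/3600$ and $2\sigma\le\sigma_1$, where $\sigma_1$ is the rate in (\ref{high}) for $\delta=1$.

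Consider the line $\Re\lambda=-\sigma$. If $\tau k_n^2\ge\sigma/c_1$, then (\ref{strip}) shows that no eigenvalue lies on it or to its right, and that $|H|\le C(\tau\sigma)^{-1/2}$ on it.

The remaining shells have $\kappa\le1/60$. On the line, $|1+\tau\lambda|\ge1/2$ and $|\lambda+d_n|\ge|\lambda|/3$. So the error in (\ref{factor}) is at most half of $|(1+\tau\lambda)(\lambda+d_n)|$, and
\be\label{line}
|H|\le Ck_n/|\lambda|\le C(\tau\sigma)^{-1/2}.
\ee
By Rouch\'e's theorem on large half-discs, the shell has exactly one eigenvalue $\lambda_n$ to the right of the line if $n<N$, and none otherwise. At this eigenvalue (\ref{factor}) gives $|\lambda_n+d_n|\le|\lambda_n|/6$, whence $|\lambda_n|\le4\sigma/5$. Its eigenvector has $U\ne0$, since $U=0$ would force $s=0$ and $z=0$.

For an interval $J$, let ${\cal W}(J)$ be the space of functions with $e^{\sigma t}f\in L^2(J;\ell^2)$. On shells with $\kappa\ge1$, (\ref{high}) gives $\|e^{tL}\|\le Ce^{-2\sigma t}$. The other shells are finite in number and have no eigenvalue on the line. Therefore $\partial_tx=Lx+f$ has a unique solution in ${\cal W}(\mathbb R)$ for each $f\in{\cal W}(\mathbb R)$. By Duhamel's formula on unit intervals, $\sup_te^{\sigma t}\|x(t)\|$ is bounded by a multiple of the norm of $f$. For the source ${\cal B}q=(0,q/\tau,0,gq/4)$, the bounds on $H$ give
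\be\label{contr}
\|U\|_{\cal W}\le C(\tau\sigma)^{-1/2}\|q\|_{\cal W}.
\ee

Next, given $\xi\in\mathbb C^N$ and $q\in{\cal W}((-\infty,0])$, we solve (\ref{model}) for $t\le0$ with $U_n(0)=\xi_n$ for $n<N$. We extend $q$ by zero, take the solution just described, and add the steady response to $F$. We then add the multiples of the eigenmodes $e^{\lambda_nt}$ that fix $U_n(0)$. No other homogeneous solution belongs to ${\cal W}((-\infty,0])$, so the result is unique.

By (\ref{line}) and the Cauchy--Schwarz inequality in frequency, the part of the $n$-th coefficient due to $q$ is at most $Ck_n\sigma^{-1/2}\|q_n\|_{\cal W}$. Also $\|e^{\lambda_nt}\|_{\cal W}\le C\sigma^{-1/2}$ and $k_n/\sigma\le(\tau\sigma)^{-1/2}$ for $n<N$. Hence (\ref{contr}) remains true for the dependence on $q$.

Substituting $q=q^M(U)$ gives a map with Lipschitz constant $CM(\tau\sigma)^{-1/2}\le CK^{-1/2}$. We fix $K$ so that this is at most $1/2$. For each $\xi$ there is then exactly one solution of the modified model in ${\cal W}((-\infty,0])$, and $\Psi(\xi)=x(0)$ is Lipschitz in $\xi$. The graph ${\cal M}=\Psi(\mathbb C^N)$ consists of all states that have a past in this space. It is therefore invariant.

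Last, let $x$ be any solution for $t\ge0$. Take a smooth $\varphi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\tilde x=\varphi x+h$ is a solution on $\mathbb R$ if
\[
\partial_th=Lh+{\cal B}\big[q^M(\varphi U+h_U)-\varphi q^M(U)\big]+(1-\varphi)(F,0,0,0)-\varphi'x,
\]
where $h_U$ is the velocity part of $h$. For $h=0$ the source is bounded and vanishes for $t\ge1$, so it lies in ${\cal W}(\mathbb R)$. By (\ref{contr}) the equation is again a contraction for $h_U$. The resulting $\tilde x$ lies on ${\cal M}$, and $e^{\sigma t}\|h(t)\|$ is bounded. We have proved:

\begin{theorem}
Let $Re\ge1$ and $\tau\le\tau_g\le c\tau/M^2$. The modified model has an invariant manifold ${\cal M}$ on which all velocities, stresses and ghosts are Lipschitz functions of $U_0,\dots,U_{N-1}$, with $N\le\log_2Re+C$. For every solution $x$ there is a solution $\tilde x$ on ${\cal M}$ such that
\[
\|x(t)-\tilde x(t)\|=O\big(e^{-M^2t/\tau}\big)\qquad(t\to\infty).
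\]
\end{theorem}

In particular, if $x$ solves (\ref{model}) with $\sup_t\|U\|_\infty<M$, then $\tilde x$ also solves the unmodified equations for large $t$.

\subsection{Slow ghosts}

The restriction on $\tau_g$ cannot be removed. Let $F=0$. A state with only one excited shell has $Q=0$ and evolves linearly. For $\lambda=2ik+\chi$ and $k\to\infty$,
\[
\frac Z{\tau k^2}\longrightarrow-3+\frac g{\chi+g},
\]
locally uniformly in $\chi\ne-g$. By Hurwitz's theorem, remote shells carry exact solutions of (\ref{model}), of arbitrarily small amplitude, whose decay rates tend to $2g/3$.

Suppose that a Lipschitz graph over finitely many velocity shells attracts all small solutions. It then contains $0$. A state $x$ supported on a remote shell has distance at least $\|x\|/(1+{\rm Lip})$ from it, where ${\rm Lip}$ is the Lipschitz constant of the parametrization. The rate of attraction is thus at most $2g/3$.

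A weaker form of slaving survives for all $\tau_g$. Let $M\le c$, and let $N$ now be the first index with $\kappa_N\ge KM$. Put $\sigma=c\min(g,M^2/\tau)$. By (\ref{strip}), $|H|\le C(1+1/(KM))$ on $\Re\lambda=-\sigma$ for $n\ge N$. The product of this bound and the Lipschitz constant $CM$ is at most $1/2$ if $K$ is large and $M$ small. The free evolution of these shells decays faster than $e^{-\sigma t}$, by (\ref{strip}) and (\ref{high}).

Let $\Delta$ be the velocity difference of two solutions with the same force and $\|U\|_\infty\le M$. Plancherel's theorem, with the inputs cut off after time $t$, gives
\[
G_{2\sigma}\|\Delta\|^2\le C\,G_{2\sigma}\sum_{n<N}|\Delta_n|^2+O(e^{-2\sigma t}).
\]
If $\Delta_n\to0$ for $n<N$, the difference of the nonlinear terms therefore tends to zero in $L^2([t,t+1];\ell^2)$. Since $e^{tL}$ decays exponentially on $\ell^2$, the two states converge to each other. Altogether:

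\begin{theorem}
Let $\tau_g\ge\tau$.

(i) For $F=0$, no Lipschitz graph over finitely many velocity shells attracts all small solutions at an exponential rate larger than $2/(3\tau_g)$. The conclusion of Theorem 4 thus fails if $\tau_g>2\tau/(3M^2)$.

(ii) If $\tau k_0\le M\le c$, there is $N\le\log_2Re+C$ with the following property. Two solutions with the same force and $\|U\|_\infty\le M$ converge to each other in $\ell^2$ whenever their first $N$ velocities do.
\end{theorem}

\section{Conclusions}

The mean dissipation of the kinetic shell model obeys the single law (\ref{nustar}), with relative error $O(M^2)$, for all Reynolds numbers and all $\tau_g\ge\tau_\nu$. This proves the two predictions of \cite{BBSST}, gives a range of validity for each, and covers the crossover between them.

The robustness observed in \cite{BBSST} has two aspects. Stability and convergence hold for every $\tau_g\ge\tau_\nu$, even with ghosts far larger than the velocity. Attraction to a hydrodynamic manifold at the rate $M^2/\tau_\nu$ holds only up to $\tau_g\sim\tau_\nu/M^2$. Beyond that value the viscosity law is unchanged and a logarithmic number of velocity shells still determines the flow, but the ghosts limit the rate of relaxation.

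Three limitations should be noted. The constants have not been evaluated, so we do not claim that the simulations of \cite{BBSST} lie within our thresholds. With forcing, the a priori bound of Theorem 1 contains the laminar velocity $\|F\|/(\tau_\nu k_0^2)$; Theorems 3--5 need only a bound on the actual velocity. Finally, time is continuous here, as in \cite{BBSST}, and the proofs use the locality of shell interactions. They do not settle the corresponding questions for real-space lattice Boltzmann schemes.

\end{document}
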